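\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\ee{\varepsilon}
\def\re{{\rm e}}
\def\ri{{\rm i}}
\DeclareMathOperator{\trace}{trace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the scaling laws for coexisting attracting periodic solutions
in the border-collision normal form.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The two-dimensional border-collision normal form can have infinitely many stable periodic solutions,
owing either to a homoclinic connection (a codimension-three scenario)
or to a repeated unit eigenvalue (a codimension-four scenario).
Simpson showed that the largest perturbation with $K$ attracting solutions of this kind
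is of order $\Lambda^{-K}$ in the first scenario, where $\Lambda$ is the unstable multiplier of a saddle,
and of order $K^{-2}$ in the second.
This paper gives short, self-contained proofs of both laws under their original hypotheses.

The main simplification concerns the second law.
In a suitable complex coordinate each periodic solution is approximately a circular arc closed up by a half-turn.
Stability can be read off from this description, and one identity for the modulus locates the ends of the arc.
The same argument shows that the prefactor of $K^{-2}$ tends to an explicit constant,
which answers a question of Simpson for this scenario.
\end{abstract}

%=====================================================================
\section{Introduction}
\label{sec:intro}

A dynamical system may have any number of attractors.
Smooth planar maps can have infinitely many near a homoclinic tangency \cite{Ne74},
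although for a generic tangency the simplest attracting periodic solutions
occupy disjoint parameter intervals \cite{GaSi72}.
In piecewise-linear maps infinite coexistence can be located exactly,
and one can ask how quickly it is lost under perturbation.

The standard setting for this question is the border-collision normal form of Nusse and Yorke \cite{NuYo92},
\begin{equation}
f(x,y) = \begin{cases} f^L(x,y) \;, & x \le 0 \;, \\ f^R(x,y) \;, & x \ge 0 \;, \end{cases}
\qquad
f^J(x,y) = \begin{bmatrix} \tau_J & 1 \\ -\delta_J & 0 \end{bmatrix}
\begin{bmatrix} x \\ y \end{bmatrix} + \begin{bmatrix} \mu \\ 0 \end{bmatrix} \;,
\label{eq:f}
\end{equation}
whose periodic solutions are labeled by words in $L$ and $R$.
In \cite{Si14} Simpson found codimension-three parameter points at which the solutions labeled $\cX^k \cY$,
for fixed words $\cX$ and $\cY$, are stable for infinitely many $k$.
In \cite{Si14b} he found codimension-four points with the same property, and perturbed both kinds of point.
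Let $\ee_K$ be the largest perturbation for which $K$ of these solutions are attracting.
The main results of \cite{Si14b}, Theorems 3.4 and 5.5 there, are the scaling laws
\[
\ee_K \sim \varphi(K) \Lambda^{-K} \quad \text{(codimension three)} \;, \qquad
\ee_K \sim \varphi(K) K^{-2} \quad \text{(codimension four)} \;,
\]
in which $\Lambda > 1$ and $\varphi(K)$ has positive upper and lower bounds.
Whether $\varphi$ can be taken constant was left open.
Later work has treated the homoclinic mechanism in higher dimensions \cite{SiTu17},
in codimension two \cite{Si19}, and for smooth maps \cite{MuMc21}.
We know of no other proof of the two laws.

Here both laws are proved directly from their hypotheses, with no result of \cite{Si14,Si14b} assumed.
The second law is the harder one.
At a codimension-four point the $k^{\rm th}$ solution has diameter of order $k^2$,
but passes within $\cO(k)$ of the switching manifold $x=0$.
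A small relative change in the solution could therefore push a point across $x=0$.
In \cite{Si14b} this is excluded by writing the solution in terms of trigonometric sums
and expanding combinations of these sums whose leading terms cancel.
We use instead a complex coordinate $Z$ in which
\[
\cX \text{ acts as } Z \mapsto \lambda Z \;, \qquad
\cY \text{ acts approximately as } Z \mapsto 2 - Z \;.
\]
The delicate information then comes from the identity $|\lambda^k Z|^2 = |\lambda|^{2k} |Z|^2$,
a discrete form of the familiar energy balance for a damped oscillator.
No sums need to be evaluated.

Several ideas are retained from earlier work.
The proofs of Lemmas \ref{le:codim3} and \ref{le:codim4} shorten arguments of \cite{Si14} and \cite{Si14b}.
From \cite{Si14b} we also take the reduction of a matrix to a scaled rotation,
the use of concavity to control the middle part of a solution,
and the two obstructions in Lemmas \ref{le:upper3} and \ref{le:upper4}.
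The unknowns used in \S\ref{sec:codim3} are Shilnikov's cross-coordinates \cite{Sh67}.

The paper is arranged as follows.
Notation is fixed in \S\ref{sec:backg}, and the first law, Theorem \ref{th:scaling3}, is proved in \S\ref{sec:codim3}.
Codimension-four points are described in \S\ref{sec:codim4} and perturbed in \S\ref{sec:perturb4},
which leads to the second law, with constant $\varphi$, in Theorem \ref{th:scaling4}.
These two sections are independent of \S\ref{sec:codim3}.
The old and new proofs are compared in \S\ref{sec:conc}.

%=====================================================================
\section{Words and periodic solutions}
\label{sec:backg}

We use the terminology of \cite{Si14b}.
For a word $\cS = \cS_0 \cdots \cS_{n-1}$, let $f^{\cS} = f^{\cS_{n-1}} \circ \cdots \circ f^{\cS_0}$,
and let $M_{\cS}$ be the matrix part of this affine map.
Applying $f^{\cS_0}, f^{\cS_1}, \ldots$ in turn to a fixed point of $f^{\cS}$
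produces an {\em $\cS$-cycle}, with points $(x^{\cS}_i,y^{\cS}_i)$, $0 \le i < n$.
The cycle is {\em admissible} if $x^{\cS}_i \le 0$ for $\cS_i = L$ and $x^{\cS}_i \ge 0$ for $\cS_i = R$,
and {\em virtual} otherwise.
Its {\em multipliers} are the eigenvalues of $M_{\cS}$.
There is exactly one $\cS$-cycle precisely when $1$ is not an eigenvalue.
The cycle is called {\em stable} if both multipliers lie in the closed unit disk,
and {\em attracting} if both lie in the open unit disk.
The latter is equivalent to
\begin{equation}
\det(M_{\cS}) < 1 \;, \qquad \det(I - M_{\cS}) > 0 \;, \qquad \det(I + M_{\cS}) > 0 \;.
\label{eq:stab}
\end{equation}

The following hypothesis is common to both laws and is in force throughout.
\begin{itemize}
\item[(H)]
The value $\mu \ne 0$ is fixed, and $\tau_L$, $\delta_L$, $\tau_R$, $\delta_R$ are smooth functions of $\ee$.
The words $\cS[k] = \cX^k \cY$, $k \ge 1$, have $\cX$ primitive and $\cX_0 \ne \cY_0$.
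For $\ee = 0$ and all $k$ in an infinite set $\cK$,
the $\cS[k]$-cycle is unique, admissible, stable, and disjoint from $x=0$.
\end{itemize}
We abbreviate $F = f^{\cX}$, $G = f^{\cY}$, $M = M_{\cX}$, $N = M_{\cY}$ and $D = \det(M)$,
so that $M_{\cS[k]} = N M^k$.
An $\cS[k]$-cycle is determined by the points $z_0,\ldots,z_k \in \mathbb{R}^2$ at which its blocks begin:
\[
z_{j+1} = F(z_j) \quad (0 \le j < k) \;, \qquad z_0 = G(z_k) \;.
\]
Since $\cX_0 \ne \cY_0$,
\begin{equation}
z_{k-1} \text{ and } z_k \text{ lie on opposite sides of } x=0 \text{ when } \ee = 0 \text{ and } k \in \cK \;.
\label{eq:opposite}
\end{equation}

Admissibility can be expressed by one number.
To each symbol $\cX_i$ attach the affine function that gives the $x$-component of
$f^{\cX_{i-1}} \circ \cdots \circ f^{\cX_0}(z)$ (of $z$ itself if $i=0$), with the sign reversed if $\cX_i = L$.
Let $\cL_{\cX}$ be the finite family of these functions, and define $\cL_{\cY}$ likewise.
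Their coefficients are smooth in $\ee$.
The {\em margin} of the $\cS[k]$-cycle is
\[
m_k(\ee) = \min \left\{ \ell(z_j) ,\, h(z_k) \;:\; \ell \in \cL_{\cX} ,\; 0 \le j < k ,\; h \in \cL_{\cY} \right\} \;.
\]
The cycle is admissible exactly when $m_k \ge 0$.
Also $\min_i |x^{\cS[k]}_i| \le |m_k|$, with equality for an admissible cycle.

We will use the following observation in both scenarios.

\begin{lemma}
If $\det(N(0)) = D(0) = 1$ and $D'(0) < 0$, then there exist $k_{\rm min}$ and $\ee^* > 0$
such that $\det(N M^k) < 1$ for all $k \ge k_{\rm min}$ and $0 < \ee \le \ee^*$.
\label{le:det}
\end{lemma}

\begin{proof}
For small $\ee > 0$ we have $\ln \det(N M^k) \le \left( C + \frac{k}{2} D'(0) \right) \ee$,
with $C$ independent of $k$ and $\ee$.
\end{proof}

Let $\kappa(\ee)$ be the number of $k$ for which the $\cS[k]$-cycle is admissible and attracting.
Our lower bounds on $\kappa$ use only cycles with positive margin,
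so it does not matter whether cycles that meet $x=0$ are counted.
For a sufficiently small fixed $\ee^* > 0$, put
\[
\ee_K = \sup \left\{ \ee \in (0,\ee^*] : \kappa(\ee) = K \right\} \;, \qquad
\hat{\ee}_K = \sup \left\{ \ee \in (0,\ee^*] : \kappa(\ee) \ge K \right\} \;.
\]
The first quantity is the one used in \cite{Si14b}.
Its definition presupposes that $K$ is a value of $\kappa$, and statements about $\ee_K$ refer to such $K$.
Neither \cite{Si14b} nor this paper proves that every large integer is a value of $\kappa$.
We therefore also prove each law for $\hat{\ee}_K$, which is defined for every $K$.

%=====================================================================
\section{Perturbations of a codimension-three point}
\label{sec:codim3}

In this section we assume that $M(0)$ has eigenvalues $0 \le \lambda_1(0) < 1 < \lambda_2(0)$,
that $[0,1]^{\sf T}$ is not an eigenvector for $\lambda_2(0)$, and that
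\begin{equation}
\min_i \big| x^{\cS[k]}_i(0) \big| \not\to 0 \quad \text{as } k \to \infty \;.
\label{eq:dist3}
\end{equation}
Put $\Lambda = \lambda_2(0)$.
Take coordinates $(u,v)$, smooth in $\ee$, that are centered at the fixed point of $F$
and have axes along the eigenvectors of $M$.
Then
\[
F(u,v) = (\lambda_1 u ,\, \lambda_2 v) \;, \qquad
G(u,v) = (\gamma_{11} u + \gamma_{12} v + \sigma_1 ,\; \gamma_{21} u + \gamma_{22} v + \sigma_2) \;,
\]
with coefficients smooth in $\ee$.
Writing $z_j = (u_j,v_j)$, we have $z_j = (\lambda_1^j u_0 ,\, \lambda_2^{j-k} v_k)$, and $z_0 = G(z_k)$ becomes
\begin{equation}
\begin{bmatrix} 1 - \gamma_{11} \lambda_1^k & -\gamma_{12} \\ -\gamma_{21} D^k & 1 - \gamma_{22} \lambda_2^k \end{bmatrix}
\begin{bmatrix} u_0 \\ v_k \end{bmatrix} =
\begin{bmatrix} \sigma_1 \\ \sigma_2 \lambda_2^k \end{bmatrix} \;.
\label{eq:cross}
\end{equation}
The determinant of this system is $\det(I - N M^k)$, and
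\begin{equation}
\trace(N M^k) = \gamma_{11} \lambda_1^k + \gamma_{22} \lambda_2^k \;.
\label{eq:trace3}
\end{equation}

%----------------------------------------------------------------------
\subsection{Consequences of infinite coexistence}

\begin{lemma}
At $\ee = 0$ we have $\gamma_{22} = \sigma_2 = 0$ and $D = 1$,
and $d = \det(N(0)) = -\gamma_{12} \gamma_{21}$ lies in $(-1,1]$.
\label{le:codim3}
\end{lemma}

\begin{proof}
The trace (\ref{eq:trace3}) is bounded on $\cK$, so $\gamma_{22} = 0$ and the trace tends to zero.
The sequence $\det(N M^k) = d D^k$ is monotone and lies in $[-1,1]$ for $k \in \cK$, so it has a limit in $[-1,1]$.
If the limit were $-1$ the sequence would be constant,
and a stable cycle would have multipliers $\pm 1$, contrary to uniqueness.
Hence the limit lies in $(-1,1]$, and $\det(I - N M^k)$ has a positive limit.
By (\ref{eq:cross}),
\[
v_k = \frac{\sigma_2 \lambda_2^k + (\gamma_{21} \sigma_1 - \gamma_{11} \sigma_2) D^k}{\det(I - N M^k)} \;, \qquad
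u_0 = \cO(1 + |v_k|) \;.
\]
Since $0 \le D < \lambda_2$, either $\sigma_2 = 0$ and $D = 1$, as claimed, or $|v_k|$ tends to $\infty$ or to $0$.

If $|v_k| \to \infty$, then $z_k / v_k \to (0,1)$ and $z_{k-1} / v_k \to (0,\Lambda^{-1})$.
The $v$-axis is transverse to $x=0$, so both points are eventually on the same side, contrary to (\ref{eq:opposite}).
If $v_k \to 0$, then $z_{k-1}$ and $z_k$ have a common limit.
This limit lies on $x=0$ by (\ref{eq:opposite}), contrary to (\ref{eq:dist3}).
\end{proof}

%----------------------------------------------------------------------
\subsection{Stability and admissibility after perturbation}

\begin{lemma}
Suppose $\gamma_{22}'(0) \ne 0$.
If the $\cS[k]$-cycle is attracting for a small $\ee > 0$, then $k \le \log_\Lambda(1/\ee) + \cO(1)$.
\label{le:upper3}
\end{lemma}

\begin{proof}
By (\ref{eq:trace3}), $|\gamma_{22}| \lambda_2^k \le 2 + |\gamma_{11}|$, so $\ee \lambda_2(\ee)^k \le C$ for a constant $C$.
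Thus $k \le \ln(C/\ee) / (\ln \Lambda + \cO(\ee))$, and the claim follows because $\ee \ln \ee$ is bounded.
\end{proof}

\begin{lemma}
Suppose that $d < 1$ or $D'(0) < 0$.
Then there exist $k_{\rm min}$ and $\Delta > 0$ such that the $\cS[k]$-cycle is attracting and has positive margin
whenever $k \ge k_{\rm min}$ and $0 < \ee \Lambda^k \le \Delta$.
\label{le:lower3}
\end{lemma}

\begin{proof}
All limits in this proof are taken as $k \to \infty$ and $\ee \Lambda^k \to 0$ jointly, with $\ee \ge 0$.
Then $k \ee \to 0$, so by Lemma \ref{le:codim3} we have $D^k \to 1$,
while $\lambda_1^k$, $\gamma_{22} \lambda_2^k$ and $\sigma_2 \lambda_2^k$ tend to zero.
Hence $\det(N M^k) \to d$ and $\det(I \pm N M^k) \to 1 + d > 0$.
This gives (\ref{eq:stab}) for $\ee > 0$, using Lemma \ref{le:det} if $d = 1$.
It also shows that the solution of (\ref{eq:cross}) has a limit $(\bar{u},\bar{v})$.

Let $\ell = c_0 + c_1 u + c_2 v$ belong to $\cL_{\cX}$, so that
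\[
\ell(z_j) = c_0 + c_1 \lambda_1^j u_0 + c_2 \lambda_2^{j-k} v_k \;.
\]
The second term tends to zero uniformly for $j \ge \lfloor k/2 \rfloor$, and the third does so for $j \le \lfloor k/2 \rfloor$.
Each is monotone in $j$, because $\lambda_1$ and $\lambda_2$ are positive.
Therefore
\[
\min_{0 \le j < k} \ell(z_j) \to \min \left\{ c_0 + c_1 \bar{u} ,\; c_0 ,\; c_0 + c_2 \Lambda^{-1} \bar{v} \right\} \;,
\]
with the coefficients evaluated at $\ee = 0$.
As $z_k \to (0,\bar{v})$, the margin $m_k(\ee)$ has a limit too.
We may compute this limit with $\ee = 0$.
It is non-negative by (H) and non-zero by (\ref{eq:dist3}).
\end{proof}

%----------------------------------------------------------------------
\subsection{The exponential scaling law}

\begin{theorem}
Assume (H) and (\ref{eq:dist3}).
Let $M(0)$ have eigenvalues $0 \le \lambda_1(0) < 1 < \lambda_2(0) = \Lambda$,
with $[0,1]^{\sf T}$ not an eigenvector for $\Lambda$.
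Assume $\gamma_{22}'(0) \ne 0$, and in the case $\gamma_{12}(0) \gamma_{21}(0) = -1$ assume $(\lambda_1 \lambda_2)'(0) < 0$.
Then
\begin{equation}
\kappa(\ee) = \log_\Lambda(1/\ee) + \cO(1) \quad \text{as } \ee \to 0^+ \;.
\label{eq:count3}
\end{equation}
Consequently $\ee_K \Lambda^K$ and $\hat{\ee}_K \Lambda^K$ lie between positive constants for large $K$.
\label{th:scaling3}
\end{theorem}

\begin{proof}
Lemmas \ref{le:upper3} and \ref{le:lower3} give the two halves of (\ref{eq:count3}).
Thus $C_1 \le \ee \Lambda^{\kappa(\ee)} \le C_2$ on $(0,\ee^*]$, for some $C_1, C_2 > 0$, which is the claim for $\ee_K$.
For $\hat{\ee}_K$, note that $\kappa(\ee) \ge K$ implies $\ee \le C_2 \Lambda^{-K}$,
and that $\kappa(C_1 \Lambda^{-K}) \ge K$.
\end{proof}

%=====================================================================
\section{Periodic solutions at a repeated unit eigenvalue}
\label{sec:codim4}

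In this section and the next we assume that $M(0)$ has a repeated unit eigenvalue of geometric multiplicity one,
that $\delta_L(0) = \delta_R(0) = 1$, and that
\begin{equation}
\min_i \big| x^{\cS[k]}_i(0) \big| \to \infty \quad \text{as } k \to \infty \;.
\label{eq:dist4}
\end{equation}
In particular $m_k(0) \to \infty$ along $\cK$.
Write $F(z) = M z + b$ and $E = M(0) - I$, so that $E \ne 0$ and $E^2 = 0$.
For the rest of this section $\ee = 0$.

%----------------------------------------------------------------------
\subsection{Consequences of infinite coexistence}

\begin{lemma}
We have $N = -I + \gamma E$ for some $\gamma \in \mathbb{R}$, and $E b \ne 0$.
\label{le:codim4}
\end{lemma}

\begin{proof}
In a basis with $E = \left[ \begin{smallmatrix} 0 & 1 \\ 0 & 0 \end{smallmatrix} \right]$
we have $\trace(N M^k) = \trace(N) + k N_{21}$.
This is bounded on $\cK$, so $N_{21} = 0$ and the multipliers are the real numbers $N_{11}$ and $N_{22}$.
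Their product is $1$ because $\delta_L = \delta_R = 1$, and they lie in $[-1,1)$ by (H).
So both equal $-1$.

Suppose $E b = 0$.
Then $E F(z) = E z$ and $E G(z) = -E z + E G(0)$, so $E z_j = \frac{1}{2} E G(0)$ for all $j$.
Thus $z_k - z_{k-1} = E z_{k-1} + b$ is independent of $k$.
But by (\ref{eq:opposite}) this vector has length at least $2 m_k(0)$ for $k \in \cK$, a contradiction.
\end{proof}

Since $E b \ne 0$ and $E^2 b = 0$, the vectors $E b$ and $b$ form a basis.
In the coordinates defined by $z = -u E b - v b$,
\begin{equation}
F(u,v) = (u + v ,\, v - 1) \;, \qquad
G(u,v) = (-u + \gamma v + \sigma_1 ,\, -v + \sigma_2) \;,
\label{eq:FG}
\end{equation}
for some constants $\sigma_1$ and $\sigma_2$.

%----------------------------------------------------------------------
\subsection{The shape of the $\cX^k \cY$-cycles}

By (\ref{eq:FG}), the points $z_j = (u_j,v_j)$ satisfy
\begin{equation}
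v_j = \tfrac{1}{2} (k + \sigma_2) - j \;, \qquad
u_j = u_0 + \tfrac{1}{2} j (k - j + \sigma_2 + 1) \;, \qquad
u_0 + u_k = \gamma v_k + \sigma_1 \;.
\label{eq:parabola}
\end{equation}
Put $c = -\frac{1}{2} (\gamma + \sigma_2 + 1)$.
Then, up to $\cO(1)$ errors,
\begin{equation}
z_0 = \tfrac{k}{2} (c ,\, 1) \;, \qquad
z_{k-1} = -\tfrac{k}{2} (c + \gamma - 1 ,\, 1) \;, \qquad
z_k = -\tfrac{k}{2} (c + \gamma ,\, 1) \;.
\label{eq:ends0}
\end{equation}
We will see that a perturbation changes only the common factor $\frac{k}{2}$ and the number $c$.
To record the effect of replacing $c$ by $c+s$, let a bar denote the linear part of an affine function of $(u,v)$ at $\ee = 0$, and define
\[
\Phi(s) = \min_{\ell \in \cL_{\cX} ,\, h \in \cL_{\cY}}
\left\{ \bar{\ell}(c + s ,\, 1) ,\; -\bar{\ell}(c + s + \gamma - 1 ,\, 1) ,\; -\bar{h}(c + s + \gamma ,\, 1) \right\} \;.
\]

\begin{lemma}
Every $\ell \in \cL_{\cX}$ has $\bar{\ell}(1,0) > 0$.
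There is a number $s_* > 0$ such that $\Phi > 0$ on $[0,s_*)$ and $\Phi < 0$ on $(s_*,\infty)$.
\label{le:Phi}
\end{lemma}

\begin{proof}
For $j = \lfloor k/2 \rfloor$, (\ref{eq:parabola}) gives $v_j = \cO(1)$ and $u_j \sim k^2/8$.
Since $m_k(0) \le \ell(z_j) = \bar{\ell}(1,0) u_j + \cO(1)$ and $m_k(0) \to \infty$ along $\cK$, we get $\bar{\ell}(1,0) > 0$.
In the same way, (\ref{eq:ends0}) gives $m_k(0) \le \frac{k}{2} \Phi(0) + \cO(1)$, so $\Phi(0) > 0$.
Finally, $\Phi$ is concave, and the second entry in its definition tends to $-\infty$ as $s \to \infty$.
\end{proof}

%=====================================================================
\section{Perturbations of a codimension-four point}
\label{sec:perturb4}

Now let $\ee > 0$ be small, and assume
\begin{equation}
D = 1 + \alpha \ee + \cO(\ee^2) \;, \qquad
\trace(M) = 2 + \beta \ee + \cO(\ee^2) \;, \qquad
\beta < \alpha < 0 \;.
\label{eq:alphaBeta}
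\end{equation}
Then $M$ has an eigenvalue $\lambda = 1 + p + \ri q = \sqrt{D} \, \re^{\ri \theta}$ with $q > 0$, where
\begin{equation}
p = \tfrac{1}{2} \beta \ee + \cO(\ee^2) \;, \qquad
q^2 = (\alpha - \beta) \ee + \cO(\ee^2) \;, \qquad
\theta = q + \cO(q^3) \;.
\label{eq:pq}
\end{equation}
We use $\theta$ as the small parameter.
Both $\ee$ and $p$ are $\cO(\theta^2)$.

%----------------------------------------------------------------------
\subsection{A complex coordinate}

The matrix $B = M - (1+p) I$ is smooth in $\ee$, equals $E$ at $\ee = 0$,
and satisfies $B^2 = -q^2 I$ by the Cayley--Hamilton theorem.
Extend the coordinates of \S\ref{sec:codim4} by writing $z = -u B b - v b$.
They are smooth at $\ee = 0$, so
\begin{equation}
\text{the formulas (\ref{eq:FG}) hold with errors } \cO \big( \theta^2 (1 + |u| + |v|) \big) \;.
\label{eq:FGerror}
\end{equation}
Define
\[
W = v + \ri q u \;, \qquad Z = 1 - (\lambda - 1) W \;.
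\]
The matrix $B$ sends $(u,v)$ to $(v,-q^2 u)$, that is, it multiplies $W$ by $\ri q$.
The vector $b$ has $W = -1$.
Hence $F$ sends $W$ to $\lambda W - 1 = W - Z$.
By (\ref{eq:FGerror}) and the bounds $|v| \le |W|$ and $|u| \le |W|/q$,
the map $G$ sends $W$ to $-W + \cO(1 + \theta |W|)$.
Since $|\lambda - 1| \sim \theta$, in terms of $Z$ we have
\begin{equation}
F : Z \mapsto \lambda Z \;, \qquad
G : Z \mapsto 2 - Z + \cO \big( \theta (1 + |Z|) \big) \;.
\label{eq:Z}
\end{equation}
The error term is a real-affine function of $Z$, so its linear part has norm $\cO(\theta)$.

Let $\psi = k \theta$ be the angle through which $F^k$ rotates.
In Lemmas \ref{le:stab4}--\ref{le:margin} we fix $\eta > 0$ and consider all $k$ and $\ee$ with
\begin{equation}
k \ge k_{\rm min} \;, \qquad \psi \le \pi - \eta \;.
\label{eq:range}
\end{equation}
Here $k_{\rm min}$ is sufficiently large.
Both $k_{\rm min}$ and the implied constants may depend on $\eta$, but not on $j$, $k$ or $\ee$.
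Note that $\theta < \pi / k_{\rm min}$ can be made as small as we need.
Also, since $k \ee = \cO(\theta)$,
\begin{equation}
\lambda^j = \re^{\ri j \theta} + \cO(\theta) \qquad (0 \le j \le k) \;.
\label{eq:powers}
\end{equation}

%----------------------------------------------------------------------
\subsection{Stability after perturbation}

\begin{lemma}
In the range (\ref{eq:range}) the $\cS[k]$-cycle is unique and attracting.
\label{le:stab4}
\end{lemma}

\begin{proof}
By (\ref{eq:Z}) and (\ref{eq:powers}), in the coordinate $Z$ the linear map $N M^k$
is within $\cO(\theta)$ of multiplication by $-\re^{\ri \psi}$.
Both $|1 - \re^{\ri \psi}| = 2 \sin \frac{\psi}{2}$ and $|1 + \re^{\ri \psi}| = 2 \cos \frac{\psi}{2}$
exceed a positive constant times $\psi = k \theta$.
Therefore
\[
I \pm N M^k = \big( 1 \mp \re^{\ri \psi} \big) \big( I + \cO(k^{-1}) \big) \;.
\]
Multiplication by a non-zero complex number has positive determinant, so $\det(I \pm N M^k) > 0$.
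The remaining inequality in (\ref{eq:stab}) is Lemma \ref{le:det}.
\end{proof}

%----------------------------------------------------------------------
\subsection{Admissibility after perturbation}

Define
\[
a = \frac{-\alpha}{\alpha - \beta} \;, \qquad
s(\psi) = \frac{a}{2} \left( \frac{\psi}{\sin \psi} - 1 \right) \;, \qquad
\rho = \frac{1}{\theta} \tan \frac{\psi}{2} \;.
\]
Since $a > 0$, the function $s$ increases from $0$ to $\infty$ on $[0,\pi)$.
In the range (\ref{eq:range}) we have $\rho \ge \frac{k}{2}$ and $\rho = \cO(\theta^{-1})$.
The next lemma is the key step.

\begin{lemma}
In the range (\ref{eq:range}), with $s = s(\psi)$ and up to $\cO(1)$ errors,
\[
z_0 = \rho (c + s ,\, 1) \;, \qquad
z_{k-1} = -\rho (c + s + \gamma - 1 ,\, 1) \;, \qquad
z_k = -\rho (c + s + \gamma ,\, 1) \;.
\]
\label{le:ends}
\end{lemma}

\begin{proof}
Let $W_j$ and $Z_j$ be the complex coordinates of $z_j$.
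By (\ref{eq:Z}) and (\ref{eq:powers}), the equation $z_0 = G(z_k)$ reads
$(1 + \re^{\ri \psi}) Z_0 = 2 + \cO(\theta (1 + |Z_0|))$.
As $|1 + \re^{\ri \psi}|$ is bounded below, $Z_0$ is bounded, and
\begin{equation}
Z_j = \lambda^j Z_0 = \frac{\re^{\ri (j \theta - \psi/2)}}{\cos(\psi/2)} + \cO(\theta) \qquad (0 \le j \le k) \;.
\label{eq:arc}
\end{equation}
In particular $Z_0 = 1 - \ri \theta \rho + \cO(\theta)$ and $Z_k = 1 + \ri \theta \rho + \cO(\theta)$.
Dividing $1 - Z$ by $\lambda - 1 = \ri \theta + \cO(\theta^2)$ gives $W_0 = \rho + \cO(1)$ and $W_k = -\rho + \cO(1)$.
That is,
\[
v_0 = \rho + \cO(1) \;, \qquad v_k = -\rho + \cO(1) \;, \qquad u_0, u_k = \cO(\theta^{-1}) \;.
\]
With these bounds, (\ref{eq:FGerror}) turns $z_0 = G(z_k)$ into
\begin{equation}
u_0 + u_k = -\gamma \rho + \cO(1) \;, \qquad v_0 + v_k = \sigma_2 + \cO(\theta) \;.
\label{eq:sums}
\end{equation}

It remains to find $u_k - u_0$, which we do by computing $|Z_k|^2 - |Z_0|^2$ in two ways.
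By the definition of $Z$,
\[
|Z|^2 = 1 + 2 q^2 u - 2 p v + (p^2 + q^2)(v^2 + q^2 u^2) \;,
\]
and $-2p/q^2 = 1 + a + \cO(\theta^2)$ by (\ref{eq:pq}).
So when $u, v = \cO(\theta^{-1})$ we have $(|Z|^2 - 1)/q^2 = 2u + v^2 + (1+a) v + \cO(1)$.
Since $v_k^2 - v_0^2 = -2 \rho \sigma_2 + \cO(1)$ by (\ref{eq:sums}), it follows that
\[
\frac{|Z_k|^2 - |Z_0|^2}{q^2} = 2 (u_k - u_0) - 2 \rho (\sigma_2 + 1 + a) + \cO(1) \;.
\]
On the other hand $|Z_k|^2 = D^k |Z_0|^2$, and $D^k - 1 = k \alpha \ee + \cO(\theta^2) = q^2 (-a k + \cO(1))$.
Hence by (\ref{eq:arc}),
\[
\frac{|Z_k|^2 - |Z_0|^2}{q^2} = -\frac{a k}{\cos^2(\psi/2)} + \cO(1) = -2 a \rho \, \frac{\psi}{\sin \psi} + \cO(1) \;.
\]
Comparing the two expressions gives $u_k - u_0 = \rho (\sigma_2 + 1 - 2s) + \cO(1)$.
Together with (\ref{eq:sums}) this yields the formulas for $z_0$ and $z_k$.
Finally $z_{k-1} = F^{-1}(z_k) = (u_k - v_k ,\, v_k) + \cO(1)$.
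\end{proof}

\begin{lemma}
In the range (\ref{eq:range}), $m_k(\ee) = \rho \, \Phi(s(\psi)) + \cO(1)$.
\label{le:margin}
\end{lemma}

\begin{proof}
Let $0 \le j \le k-2$.
Since $W_{j+1} - W_j = -Z_j$, the vector $z_{j+2} - 2 z_{j+1} + z_j$ has $W$-coordinate
$-(\lambda - 1) Z_j = -\ri q Z_j + \cO(\theta^2)$.
Its $(u,v)$-coordinates are therefore $(-{\rm Re}\, Z_j ,\, 0) + \cO(\theta)$,
and ${\rm Re}\, Z_j \ge 1 - \cO(\theta)$ by (\ref{eq:arc}).
So for $\ell \in \cL_{\cX}$, Lemma \ref{le:Phi} gives
\[
\ell(z_{j+2}) - 2 \ell(z_{j+1}) + \ell(z_j) \le -\bar{\ell}(1,0) + \cO(\theta) < 0 \;.
\]
Thus $\ell(z_j)$ is concave in $j$, and the margin is the least of the numbers $\ell(z_0)$, $\ell(z_{k-1})$ and $h(z_k)$.
These three points are $\cO(\theta^{-1})$,
so replacing $\ell$ and $h$ by $\bar{\ell}$ and $\bar{h}$ changes the numbers by $\cO(1)$.
Now apply Lemma \ref{le:ends}.
\end{proof}

Larger angles are excluded by the rotation argument of \cite[Lemma 5.3]{Si14b}.

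\begin{lemma}
For all sufficiently small $\ee > 0$, every $\cS[k]$-cycle with $(k-1) \theta \ge \pi$ is virtual.
\label{le:upper4}
\end{lemma}

\begin{proof}
Take any $\ell \in \cL_{\cX}$.
The point $Z = 0$ has $(u,v) = (-1,p)/(p^2 + q^2)$.
As $\ee \to 0$ this $u$ tends to $-\infty$ while $v$ stays bounded, so $\ell$ is negative there by Lemma \ref{le:Phi}.
Hence $\ell = {\rm Re}(\zeta Z) - C$ for some $\zeta \in \mathbb{C}$ and $C > 0$.
For an admissible cycle the numbers $\zeta \lambda^j Z_0$, $0 \le j < k$, therefore all have positive real part.
Their arguments advance in steps of $\theta < \pi$, so $(k-1) \theta < \pi$.
\end{proof}

%----------------------------------------------------------------------
\subsection{The inverse-square scaling law}

\begin{theorem}
Assume (H) and (\ref{eq:dist4}).
Let $M(0)$ have a repeated unit eigenvalue of geometric multiplicity one,
let $\delta_L(0) = \delta_R(0) = 1$, and let $\beta < \alpha < 0$ as in (\ref{eq:alphaBeta}).
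With $s_*$ from Lemma \ref{le:Phi}, define $\psi_* \in (0,\pi)$ and $\varphi > 0$ by
\[
\frac{\psi_*}{\sin \psi_*} = 1 + \frac{2 (\alpha - \beta) s_*}{|\alpha|} \;, \qquad
\varphi = \frac{\psi_*^2}{\alpha - \beta} \;.
\]
Then
\begin{equation}
\ee \, \kappa(\ee)^2 \to \varphi \quad \text{as } \ee \to 0^+ \;.
\label{eq:count4}
\end{equation}
Consequently $\ee_K \sim \varphi K^{-2}$ and $\hat{\ee}_K \sim \varphi K^{-2}$ as $K \to \infty$.
\label{th:scaling4}
\end{theorem}

\begin{proof}
We have $s(\psi_*) = s_*$.
Fix a small $\eta > 0$.
By Lemma \ref{le:Phi}, $\Phi(s(\psi))$ has a positive lower bound on $[0, \psi_* - \eta]$
and a negative upper bound on $[\psi_* + \eta, \pi - \eta]$.
Recall that $\rho \ge \frac{k}{2}$.
After increasing $k_{\rm min}$, Lemmas \ref{le:stab4}, \ref{le:margin} and \ref{le:upper4} show that,
for $k \ge k_{\rm min}$ and small $\ee > 0$, the $\cS[k]$-cycle is
\begin{itemize}
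\item attracting with positive margin if $k \theta \le \psi_* - \eta$;
\item virtual if $\psi_* + \eta \le k \theta \le \pi - \eta$ or $k \theta \ge \pi + \theta$.
\end{itemize}
Counting values of $k$ gives $|\theta \kappa(\ee) - \psi_*| \le 2 \eta + (k_{\rm min} + 2) \theta$.
Letting $\ee \to 0$ and then $\eta \to 0$, we obtain $\theta \kappa(\ee) \to \psi_*$.
By (\ref{eq:pq}) this is (\ref{eq:count4}).

Let $\ee^*$ be small enough that $\ee \kappa(\ee)^2 \le 2 \varphi$ on $(0,\ee^*]$.
On the set where $\kappa(\ee) \ge K$ we then have $\ee \le 2 \varphi K^{-2}$,
so $\ee \kappa(\ee)^2 \to \varphi$ uniformly on this set as $K \to \infty$.
This gives $\ee_K K^2 \to \varphi$ and $\limsup \hat{\ee}_K K^2 \le \varphi$.
Conversely, if $0 < \varphi' < \varphi$, then $\kappa(\varphi' K^{-2}) \ge K$ for large $K$ by (\ref{eq:count4}).
\end{proof}

To illustrate the constant, consider the third example of \cite[\S 4.3]{Si14b}:
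\[
\cX = L \;, \quad \cY = R^5 \;, \quad \mu = 1 \;, \quad
\tau_L = 2 \;, \quad \tau_R = 2 \cos \tfrac{\pi}{5} \;, \quad \delta_L = \delta_R = 1 \;.
\]
Here $(x,y) = (-u-v, u)$, and $G$ is the half-turn about the fixed point of $f^R$, which lies on $v = 0$.
So $\gamma = \sigma_2 = 0$ and $c = -\frac{1}{2}$.
The first two entries of $\Phi(s)$ are $\frac{1}{2} + s$ and $\frac{1}{2} - s$, and the others are
\[
\frac{\left( \frac{1}{2} + s \right) \sin \frac{(i+1) \pi}{5} + \left( \frac{1}{2} - s \right) \sin \frac{i \pi}{5}}{\sin \frac{\pi}{5}} \;,
\qquad i = 0,\ldots,4 \;.
\]
Hence $s_* = \frac{1}{2}$ and $\psi_* / \sin \psi_* = \beta / \alpha$.
The perturbation studied numerically in \cite[\S 5.3]{Si14b} has $\alpha = -1$ and $\beta = -2$,
for which $\psi_* \approx 1.8955$ and $\varphi \approx 3.593$.

%=====================================================================
\section{Discussion}
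\label{sec:conc}

\subsubsection*{Summary and comparison}

Theorems \ref{th:scaling3} and \ref{th:scaling4} have the hypotheses of Theorems 3.4 and 5.5 of \cite{Si14b}
and imply their conclusions.
For the exponential law the saving is modest.
One limit of the margin replaces the separate estimates for the two ends and the middle of a cycle,
and the facts that \cite{Si14b} imports from \cite{Si14} take only a few lines once (\ref{eq:dist3}) is used.

For the inverse-square law the saving is substantial.
The proof in \cite{Si14b} rests on two preliminary theorems, five lemmas, and three appendices of calculations.
Appendix A there excludes a vertical eigenvector.
This case needs no separate treatment here, because the basis is built from $M$ and $b$.
Appendix C expands the trace and the trigonometric sums that give the cycle.
It is replaced by the factorization in Lemma \ref{le:stab4} and the modulus identity in Lemma \ref{le:ends}.
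Appendix D introduces a coordinate system for each symbol of $\cX$ and uses a continuation argument in $\ee$.
It is replaced by the inequality $\bar{\ell}(1,0) > 0$ and the formula (\ref{eq:arc}), which cover all symbols at once.

Our estimates hold for every angle $k \theta$ bounded away from $\pi$, and not only for small angles.
This is why they also give the constant $\varphi$.
They show too how the cycles are lost:
dissipation shifts the ends of a cycle by $\rho \, s(k \theta)$ in the $u$-direction,
and a point reaches the switching manifold at $k \theta \approx \psi_*$
while the multipliers are still inside the unit circle.

\subsubsection*{Outlook}

We have not determined whether the prefactor in the exponential law converges,
or under what conditions $\kappa$ takes every large value.
The question raised in \cite{Si14b} of whether a codimension-four point can fail to be area-preserving
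is also not addressed here.

\end{document}
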